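\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\usepackage[onehalfspacing]{setspace}

\theoremstyle{definition}
\newtheorem{axiom}{Axiom}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\p{\mathbb{P}}
\def\X{\mathcal{X}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\id{\mathds{1}}
\newcommand{\ex}{\mathrm{Ex}}

\title{Two-state bets and duet expectiles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bellini, Mao, Wang and Wu that strict
monotonicity, continuity and disappointment-concordance (disco) aversion
characterize duet expectiles. The proof looks at bets that win in one state,
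lose in another, and are indifferent to zero. Comparing two sums of such bets
shows that their odds factor as $p_i/q_j$, which gives the two probability
measures. An explicit decomposition of acts into bets then gives the
representation. Infinite state spaces require only finite partitions and
uniform approximation, so the original assumption of a standard probability
space can be dropped. The Anscombe--Aumann version of the theorem is also
proved.

\textbf{Keywords}: Disappointment aversion, expectiles, subjective probability,
betting odds, tetrad conditions.
\end{abstract}

\noindent\rule{\textwidth}{0.5pt}

\section{Introduction}

Let $\succsim$ be a weak order over bounded random payoffs, called acts, on a
state space $(\Omega,\F)$. An act $X$ disappoints in a state if its outcome
there is ranked below $X$ itself, an idea that comes from \cite{G91}. These
states form the event
$$D_X=\{\omega\in\Omega: X(\omega)\prec X\}.$$
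\cite{BMWW24} call $X$ and $Y$ \emph{disco} if $D_X=D_Y$, and they propose the
axiom of \emph{disco aversion}: when $X$ and $Y$ are disco, replacing $Y$ by an
equally good act never makes $X+Y$ worse. Their main theorem says that this
axiom, with strict monotonicity and continuity, forces the certainty equivalent
of $X$ to be the solution $y$ of
\begin{equation}\label{eq:duet}
\alpha\E^P[(X-y)_+]=(1-\alpha)\E^Q[(y-X)_+],
\end{equation}
for a unique weight $\alpha$ and unique probability measures $P$ and $Q$. This
solution is the \emph{duet expectile} $\ex_\alpha^{P,Q}(X)$. For $P=Q$ it is the
expectile of \cite{NP87}.

The original proof is long. On a finite space, it builds a pair of measures for
each possible disappointment event, by extending additive functionals from two
cones. It then reconciles these pairs through a case analysis with limiting
arguments. Uniqueness and the inequality $\alpha P\le(1-\alpha)Q$ each need a
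further result. On an infinite space, it uses dyadic filtrations, Ville's
inequality, uniform integrability, martingale convergence, the $\pi$-$\lambda$
theorem and an $L^1$ estimate.

The proof given here needs none of this. Say that an act is \emph{fair} if it is
indifferent to $0$. The axioms imply that the sum of two fair acts is fair
whenever they never have opposite signs. Let $r_{ij}$ be the loss in state $j$
that makes a unit gain in state $i$ fair. Given two winning states $i,k$ and two
losing states $j,l$, there are two ways to pair them into bets, and comparing the
two gives
\begin{equation}\label{eq:tetrad}
r_{ij}r_{kl}=r_{il}r_{kj}.
\end{equation}
Hence $r_{ij}=p_i/q_j$, and the weights $p$ and $q$ are $\alpha P$ and
$(1-\alpha)Q$. An act whose $p$-weighted gains equal its $q$-weighted losses is a
sum of fair bets with compatible signs, and so it is fair. This is the
representation. The same odds yield uniqueness and the inequality $p\le q$.

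The argument also proves somewhat more. \citet[Section 3.2]{BMWW24} leave open
whether their assumption of a standard probability space is needed.
Theorem~\ref{th:general} shows that it is not: four disjoint non-null events are
enough.

Several ingredients are borrowed. Lemma~\ref{lem:fair} is a condensed variant of
Lemma~3 of \cite{BMWW24} and uses their device of perturbing by a small multiple
of an indicator. The numbers $r_{ij}$ occur as auxiliary limits in the proof of
their Lemma~6. They also pass through finite partitions, and our reduction of the
Anscombe--Aumann case to real outcomes follows theirs. Equations of the form
\eqref{eq:tetrad} are the tetrad conditions of factor analysis (see
\citealp{WM14}), and factoring a table with missing diagonal is familiar from the
quasi-independence model of \cite{G68}. Our decomposition into bets is the
classical formula that writes a centered distribution as a mixture of centered
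two-point distributions (see \citealp{P09}). What is new, to our knowledge, is to
derive \eqref{eq:tetrad} directly from disco aversion and to obtain the whole
theorem from it.

The later paper of \cite{BMMWW25}, which its authors present as replacing
\cite{BMWW24}, studies the corresponding axiom in a Savage framework. Its main
axiomatization assumes probabilistic sophistication and thus concerns a single
probability measure. The proof in \cite{BMWW24} is the only earlier proof of the
two-measure theorem that we know of. Remark~\ref{rem:solo} shows how our argument
specializes to one measure.

Section~\ref{sec:axioms} recalls the axioms. Sections~\ref{sec:main} and
\ref{sec:AA} state the results for real and for general outcomes.
Section~\ref{sec:proofs} contains the complete proof for real outcomes, and
Section~\ref{sec:concl} concludes. The appendix treats general outcomes; the
mixture space theorem used there is the only result that we quote.

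\section{Setting and axioms}\label{sec:axioms}

Throughout, $(\Omega,\F,\p)$ is a probability space that contains four disjoint
non-null events. The measure $\p$ only specifies the null events: acts and events
are identified up to null events, and inequalities between acts hold almost
surely. For $\Omega=[n]=\{1,\dots,n\}$ with $n\ge4$, we let $\F$ be the power set
and $\p$ be uniform. The set $\X$ of acts is either $L^\infty(\Omega,\F,\p)$ or its
subspace of simple (finite-valued) acts, with the $L^\infty$-norm $\|\cdot\|$. Real
numbers are treated as constant acts. A \emph{preference relation} is a complete
and transitive relation $\succsim$ on $\X$. The following axioms are those of
\cite{BMWW24}.

\renewcommand\theaxiom{SM}
\begin{axiom}[Strict monotonicity]\label{ax:SM}
$X\succ Y$ whenever $X\ge Y$ and $\p(X>Y)>0$.
\end{axiom}

\renewcommand\theaxiom{C}
\begin{axiom}[Continuity]\label{ax:C}
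The set $\{(X,Y):X\succsim Y\}$ is closed in $\X\times\X$.
\end{axiom}

\renewcommand\theaxiom{DA}
\begin{axiom}[Disco aversion]\label{ax:DA}
$X+Y'\succsim X+Y$ whenever $D_X=D_Y$ and $Y'\sim Y$.
\end{axiom}

\renewcommand\theaxiom{WMC}
\begin{axiom}[Weak monotone continuity]\label{ax:WMC}
For every $m\in\R$ and all events $A_n\downarrow\varnothing$, we have
$m\id_{A_n}+\id_{A_n^c}\succ0$ for some $n$.
\end{axiom}

Under Axioms \ref{ax:SM} and \ref{ax:C}, the sets $\{c\in\R:c\succsim X\}$ and
$\{c\in\R:X\succsim c\}$ are closed and nonempty and cover $\R$, so they meet. By
Axiom \ref{ax:SM} they meet in a single point $U(X)$, the \emph{certainty
equivalent} of $X$. The functional $U$ represents $\succsim$, is strictly monotone
and fixes constants, and $D_X=\{X<U(X)\}$.

We call $(\alpha,P,Q)$ \emph{admissible} if $\alpha\in(0,1/2]$, the probability
measures $P$ and $Q$ have the same null events as $\p$, and
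$\alpha P\le(1-\alpha)Q$. Through $\mu=\alpha P$ and $\nu=(1-\alpha)Q$, admissible
triples correspond one-to-one to \emph{admissible pairs}: measures $\mu\le\nu$
that have the same null events as $\p$ and satisfy $\mu(\Omega)+\nu(\Omega)=1$. For
such a pair, write $x_\pm=\max\{\pm x,0\}$ and
$$H(X)=\int X_+\,\mathrm d\mu-\int X_-\,\mathrm d\nu .$$
The function $y\mapsto H(X-y)$ is continuous, strictly decreasing, and changes
sign. Its unique zero is the solution $\ex_\alpha^{P,Q}(X)$ of \eqref{eq:duet},
abbreviated to $\ex(X)$. Thus
\begin{equation}\label{eq:sign}
\ex(X)-y\ \text{ has the same sign as }\ H(X-y).
\end{equation}
Since $\ex$ fixes constants, it represents $\succsim$ exactly when it is the
certainty equivalent.

\section{Representation results}\label{sec:main}

\subsection{The case of a finite space}

The first result is Theorem~1 of \cite{BMWW24}.

\begin{theorem}\label{th:finite}
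Let $\Omega=[n]$ with $n\ge4$. A preference relation on $\X$ satisfies Axioms
\ref{ax:SM}, \ref{ax:C} and \ref{ax:DA} if and only if it is represented by
$\ex_\alpha^{P,Q}$ for an admissible triple $(\alpha,P,Q)$. This triple is unique.
\end{theorem}

\subsection{The case of a general probability space}

The second result contains Theorem~2 of \cite{BMWW24}, where $\X=L^\infty$ and
$\F$ is assumed to be generated by a uniform random variable.

\begin{theorem}\label{th:general}
Let $(\Omega,\F,\p)$ contain four disjoint non-null events. A preference relation
on $\X$ satisfies Axioms \ref{ax:SM}, \ref{ax:C}, \ref{ax:DA} and \ref{ax:WMC} if
and only if it is represented by $\ex_\alpha^{P,Q}$ for an admissible triple
$(\alpha,P,Q)$. This triple is unique.
\end{theorem}

\section{The Anscombe--Aumann framework}\label{sec:AA}

As in \cite{AA63}, let outcomes now lie in a convex set $\C$, and let $\succsim$ be
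a weak order on the set $B_0(\C)$ of simple $\C$-valued acts. Disappointment
events are defined as before. In the axioms below, $f,g,h$ range over $B_0(\C)$
and $x,y,z$ over $\C$.

\begin{description}
\item[AA-SM] If $f(\omega)\succsim g(\omega)$ for all $\omega$, then $f\succsim g$;
if moreover $f(\omega)\succ g(\omega)$ on a non-null event, then
$f\succ g$.\footnote{\cite{BMWW24} introduce this axiom as a strengthening of weak
monotonicity. We write out both parts.}
\item[AA-I] If $x\succ y$, then
$\lambda x+(1-\lambda)z\succ\lambda y+(1-\lambda)z$ for all $\lambda\in(0,1]$.
\item[AA-C] If $f\succ g\succ h$, then
$\lambda f+(1-\lambda)h\succ g\succ\kappa f+(1-\kappa)h$ for some
$\lambda,\kappa\in(0,1)$.
\item[AA-DA] If $D_f=D_g$ and $g\sim h$, then
$\lambda f+(1-\lambda)h\succsim\lambda f+(1-\lambda)g$ for all $\lambda\in(0,1)$.
\item[AA-ND] Not all acts are indifferent.
\item[AA-MC] If $x\succ y$ and $A_n\downarrow\varnothing$, then for some $n$ the
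act equal to $z$ on $A_n$ and to $x$ elsewhere is strictly preferred to $y$.
\end{description}

Axiom AA-MC is automatic on a finite space, so the next result contains
Theorems~5 and 6 of \cite{BMWW24}.

\begin{theorem}\label{th:AA}
Let $(\Omega,\F,\p)$ contain four disjoint non-null events. A weak order on
$B_0(\C)$ satisfies the six axioms above if and only if it is represented by
$f\mapsto\ex_\alpha^{P,Q}(u(f))$ for a non-constant affine $u:\C\to\R$ and an
admissible triple $(\alpha,P,Q)$. The triple is unique, and $u$ is unique up to
positive affine transformations.
\end{theorem}

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Two lemmas}

The first lemma gives sufficiency in Theorems \ref{th:finite} and
\ref{th:general}.

\begin{lemma}\label{lem:suff}
For an admissible pair, $\ex$ is $1$-Lipschitz, and the preference it represents
satisfies Axioms \ref{ax:SM}, \ref{ax:C}, \ref{ax:DA} and \ref{ax:WMC}.
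\end{lemma}

\begin{proof}
We have $H(X)=\int X\,\mathrm d\mu-\int X_-\,\mathrm d(\nu-\mu)$. So $H$ is
strictly monotone and superadditive, and $H(X+Y)=H(X)+H(Y)$ when $XY\ge0$. By
\eqref{eq:sign}, $\ex$ is strictly monotone and $\ex(X+m)=\ex(X)+m$ for $m\in\R$.
As $X\le Y+\|X-Y\|$, it is $1$-Lipschitz. This gives Axioms \ref{ax:SM} and
\ref{ax:C}. Let $X,Y$ be disco, $x=\ex(X)$ and $y=\ex(Y)=\ex(Y')$. Then
$(X-x)(Y-y)\ge0$, and so
$$H(X+Y-x-y)=0\le H(X+Y'-x-y).$$
Hence $\ex(X+Y)=x+y\le\ex(X+Y')$, which is Axiom \ref{ax:DA}. Axiom \ref{ax:WMC}
holds because $H(m\id_{A_n}+\id_{A_n^c})\to\mu(\Omega)>0$.
\end{proof}

The second lemma is the only place where the necessity proofs use disco aversion.
Recall that $X$ is fair if $X\sim0$.

\begin{lemma}\label{lem:fair}
Axioms \ref{ax:SM}, \ref{ax:C} and \ref{ax:DA} imply the following.
\begin{enumerate}[(i)]
\item $U(X+m)=U(X)+m$ for all $m\in\R$; consequently $U$ is $1$-Lipschitz.
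\item If $X$ and $Y$ are fair, then $X+Y\succsim0$.
\item If $X$ and $Y$ are fair and $XY\ge0$, then $aX+bY$ is fair for all $a,b\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\epsilon>0$ and $D=D_X$. By Axiom \ref{ax:SM}, $D^c$ is non-null, and so
$m-\epsilon<U(m-\epsilon\id_D)\le m$. Therefore
\begin{equation}\label{eq:perturb}
m-\epsilon\id_{D_X}\ \text{ and }\ X\ \text{ are disco, for all } m\in\R .
\end{equation}

(i) If $X\sim Y$, then \eqref{eq:perturb} and Axiom \ref{ax:DA} give
$Y+m-\epsilon\id_D\succsim X+m-\epsilon\id_D$. Letting $\epsilon\downarrow0$ gives
$Y+m\succsim X+m$, and by symmetry $Y+m\sim X+m$. Now take $Y=U(X)$.

(ii) The act $Z=-\epsilon\id_D$ is disco with $X$, and $Y+U(Z)\sim Z$ by (i). Hence
$X+Y+U(Z)\succsim X+Z$. Letting $\epsilon\downarrow0$ gives $X+Y\succsim X\sim0$.

(iii) Let $A=\{X+Y<0\}$; its complement is non-null by (ii). Since $XY\ge0$, both
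acts are nonpositive on $A$ and nonnegative on $A^c$. Put
$X_\epsilon=X-\epsilon\id_A$ and $Y_\epsilon=Y-\epsilon\id_A$. From
$-\epsilon=U(X-\epsilon)<U(X_\epsilon)\le0$ we get $D_{X_\epsilon}=A$, and likewise
$D_{Y_\epsilon}=A$. Hence
$X_\epsilon+U(Y_\epsilon)\succsim X_\epsilon+Y_\epsilon$, and in the limit
$0\sim X\succsim X+Y$. Together with (ii), this shows that $X+Y$ is fair.

In particular, positive integer multiples of a fair act are fair. Applied to
$Z-U(Z)$ for any act $Z$, this gives $U(aZ)=aU(Z)$ for positive integers $a$,
hence for positive rationals, and by continuity for all $a\ge0$. So $aX$ and $bY$
are fair, and the previous paragraph applies to them.
\end{proof}

\subsection{Proof of Theorem \ref{th:finite}}

Assume the three axioms, and write $e_i=\id_{\{i\}}$. For $i\ne j$, the continuous
function $t\mapsto U((1-t)e_i-te_j)$ is positive at $0$ and negative at $1$, so it
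vanishes in between. After rescaling, we obtain $r_{ij}>0$ such that the bet
$$b_{ij}=e_i-r_{ij}e_j$$
is fair. By Axiom \ref{ax:SM}, $r_{ij}$ is unique.

\textbf{Step 1: The tetrad identity.}
For distinct $i,j,k,l$, Lemma \ref{lem:fair} (iii) shows that the following two
acts, which vanish in all other states, are fair.
\begin{center}
\begin{tabular}{c|c|c|c|c}
 & $i$ & $k$ & $j$ & $l$\\\hline
$r_{kj}b_{ij}+r_{ij}b_{kl}$ & $r_{kj}$ & $r_{ij}$ & $-r_{ij}r_{kj}$ & $-r_{ij}r_{kl}$\\
$r_{kj}b_{il}+r_{ij}b_{kj}$ & $r_{kj}$ & $r_{ij}$ & $-r_{ij}r_{kj}$ & $-r_{il}r_{kj}$
\end{tabular}
\end{center}
They agree outside state $l$. By Axiom \ref{ax:SM} they also agree in state $l$,
which is \eqref{eq:tetrad}.

\textbf{Step 2: The two measures.}
For distinct $i,j\ge2$, let $c_{ij}=r_{i1}r_{1j}/r_{ij}$. For distinct
$i,j,k\ge2$, \eqref{eq:tetrad} gives
$$\frac{r_{i1}}{r_{ij}}=\frac{r_{k1}}{r_{kj}}\qquad\text{and}\qquad
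\frac{r_{1j}}{r_{ij}}=\frac{r_{1k}}{r_{ik}},$$
that is, $c_{ij}=c_{kj}$ and $c_{ij}=c_{ik}$. So the array $(c_{ij})$, which has no
diagonal, is constant along each column and each row. Since $n-1\ge3$, any two
rows have entries in a common column. Hence all $c_{ij}$ equal one number $c>0$.
Set
\begin{equation}\label{eq:pq}
q_1=1,\qquad p_1=c,\qquad p_i=r_{i1},\qquad q_i=c/r_{1i}\qquad(i\ge2).
\end{equation}
Then
\begin{equation}\label{eq:factor}
r_{ij}=p_i/q_j\qquad\text{for all } i\ne j .
\end{equation}
Conversely, \eqref{eq:factor} and $q_1=1$ imply $p_1=c_{23}$ and then all of
\eqref{eq:pq}. So \eqref{eq:factor} determines $(p,q)$ up to a common factor,
which we now choose so that $\sum_i(p_i+q_i)=1$. Any admissible pair that
represents $\succsim$ has $H(b_{ij})=0$, which is \eqref{eq:factor}. This proves
uniqueness.

\textbf{Step 3: Admissibility.}
Given $k$, choose $i,j$ so that $i,j,k$ are distinct. By Lemma \ref{lem:fair} (ii)
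and (iii),
$$e_i-r_{ik}r_{kj}e_j=b_{ik}+r_{ik}b_{kj}\succsim0\sim e_i-r_{ij}e_j .$$
Thus $r_{ik}r_{kj}\le r_{ij}$, which by \eqref{eq:factor} reads $p_k\le q_k$. So
$\mu(\{i\})=p_i$ and $\nu(\{i\})=q_i$ define an admissible pair.

\textbf{Step 4: The representation.}
Let $X=(x_1,\dots,x_n)\ne0$ satisfy $H(X)=0$, and let
$s=\sum_{x_i>0}p_ix_i=\sum_{x_j<0}q_j|x_j|>0$. Using \eqref{eq:factor}, we check
state by state that
$$X=\sum_{i:\,x_i>0}\ \sum_{j:\,x_j<0}\frac{x_i\,q_j|x_j|}{s}\,b_{ij}.$$
Every term is fair, nonnegative on $\{X>0\}$ and nonpositive elsewhere. By
repeated use of Lemma \ref{lem:fair} (iii), $X$ is fair. Therefore $Y-\ex(Y)$ is
fair for every act $Y$, and $U(Y)=\ex(Y)$ by Lemma \ref{lem:fair} (i). \qed

\begin{remark}
For $n=3$, Step 2 is the only step that can fail. It goes through exactly when
$c_{23}=c_{32}$, that is, when $r_{12}r_{23}r_{31}=r_{13}r_{32}r_{21}$. So on three
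states, a preference satisfying the three axioms is represented by a duet
expectile if and only if this identity holds. In the three-state counter-example
of \citet[Appendix D.1]{BMWW24}, its two sides are $1/2$ and $1/4$.
\end{remark}

\subsection{Proof of Theorem \ref{th:general}}

Assume the four axioms. By a \emph{partition} we mean a finite partition of
$\Omega$ into at least four non-null events. Any two partitions have a common
refinement, and every simple act is measurable with respect to some partition.

For a partition $\pi$ with $n$ cells, the $\pi$-measurable acts form a copy of
$\R^n$ on which Axioms \ref{ax:SM}, \ref{ax:C} and \ref{ax:DA} hold. Theorem
\ref{th:finite} gives a unique admissible pair $(\mu_\pi,\nu_\pi)$ on $\sigma(\pi)$
that represents $\succsim$ on these acts. If $\pi'$ refines $\pi$, then
$(\mu_{\pi'},\nu_{\pi'})$ restricts to $(\mu_\pi,\nu_\pi)$ by uniqueness. Hence these
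pairs are the restrictions of a single pair of finitely additive measures
$\mu\le\nu$ on $\F$. Both vanish exactly on the null events, and
$\mu(\Omega)+\nu(\Omega)=1$.

Let $A_n\downarrow\varnothing$ and $k>0$. By Axiom \ref{ax:WMC}, some $n$ satisfies
$\id_{A_n^c}-k\id_{A_n}\succ0$. This act is simple, so \eqref{eq:sign} gives
$k\nu(A_n)<\mu(A_n^c)\le1$. As $k$ is arbitrary, $\mu(A_n)\le\nu(A_n)\downarrow0$.
Thus $\mu$ and $\nu$ are countably additive and form an admissible pair.

Now $U$ and $\ex$ are $1$-Lipschitz and agree on the simple acts, which are dense
in $\X$. So $U=\ex$. Any other representing admissible pair restricts to
$(\mu_\pi,\nu_\pi)$ for every $\pi$, and therefore equals $(\mu,\nu)$. \qed

\begin{remark}\label{rem:solo}
Suppose that $\p$ is atomless, and replace Axiom \ref{ax:WMC} by indifference
between identically distributed acts. On a partition into equally likely cells,
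all $r_{ij}$ coincide, so $p$ and $q$ are constant by \eqref{eq:factor}. With
$\alpha=\mu(\Omega)$, this gives $\mu(A)=\alpha\p(A)$ and $\nu(A)=(1-\alpha)\p(A)$
whenever $\p(A)$ is rational, and by monotonicity for all $A$. The last paragraph
of the proof then gives $U=\ex_\alpha^{\p,\p}$, as in Proposition~1 of
\cite{BMWW24}.
\end{remark}

\section{Conclusion}\label{sec:concl}

A disco-averse preference is determined by the odds at which it accepts bets of
one event against another. Fair bets with compatible signs can be combined, and
this forces the odds to split into a weight for the winning event and a weight
for the losing event. These weights are the two measures of a duet expectile, and
\eqref{eq:pq} recovers them from observable indifferences. The argument needs
four non-null events and no other structure on the state space.

\appendix

\section{Proof of Theorem \ref{th:AA}}

We use the mixture space theorem \citep[Theorem 8.4]{F70}: a weak order on a
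convex set that satisfies AA-I and AA-C is represented by an affine function,
which is unique up to positive affine transformations.

\textbf{Sufficiency.}
By \eqref{eq:sign}, $\ex$ commutes with positive affine transformations. Axioms
AA-SM, AA-I, AA-C and AA-ND follow because $\ex$ is strictly monotone, continuous
and fixes constants. Positive scaling preserves disappointment events, so AA-DA
is Axiom \ref{ax:DA} for the acts $\lambda u(f)$, $(1-\lambda)u(g)$ and
$(1-\lambda)u(h)$. Axiom AA-MC holds because
$$H\big(u(z)\id_{A_n}+u(x)\id_{A_n^c}-u(y)\big)\to(u(x)-u(y))\,\mu(\Omega)>0 .$$

\textbf{Necessity.}
Let $u$ be an affine representation of $\succsim$ on $\C$. It is non-constant by
AA-SM and AA-ND, so we may assume that $0$ is interior to the interval $J=u(\C)$.
By AA-SM, the rank of $f$ depends only on $u(f)$. We may thus regard $\succsim$ as
a weak order on $B_0(J)$ that satisfies the same six axioms.

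\textbf{Step 1: Certainty equivalents.}
This step is standard; compare Proposition~1 of \cite{CGMMS11}. Let $X\in B_0(J)$
be non-constant, with essential minimum $a$ and essential maximum $b$, so that
$b\succ X\succ a$. If $t\in[a,b]$ and $t\succ X$, then AA-C applied to
$t\succ X\succ a$ gives $t'<t$ with $t'\succ X$. So $\{t:t\succ X\}$ is open in
$[a,b]$, and symmetrically so is $\{t:X\succ t\}$. These two sets are nonempty and
disjoint, so they do not cover $[a,b]$. Hence every $X\in B_0(J)$ has a unique
certainty equivalent $I(X)$.

Moreover, $I$ is continuous at each $X$ with values in the interior of $J$. Take
$a\in J$ below all values of $X$, and $t\in(a,I(X))$. By AA-C,
$\lambda X+(1-\lambda)a\succ t$ for some $\lambda\in(0,1)$. Every $Y$ close enough
to $X$ dominates this mixture, and so $I(Y)>t$. The upper bound is symmetric.

\textbf{Step 2: Homogeneity.}
Let $X\sim Y$ in $B_0(J)$ and $\lambda\in(0,1)$. For small $\epsilon>0$, the act
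$-\epsilon\id_{D_X}$ lies in $B_0(J)$, and it is disco with $X$ by the argument for
\eqref{eq:perturb}. By AA-DA,
$$I\big(\lambda Y-(1-\lambda)\epsilon\id_{D_X}\big)\ge
I\big(\lambda X-(1-\lambda)\epsilon\id_{D_X}\big).$$
The acts $\lambda X$ and $\lambda Y$ take interior values, so we may let
$\epsilon\downarrow0$. By symmetry, $I(\lambda X)=I(\lambda Y)$. Taking $Y=I(X)$
gives $I(\lambda X)=\lambda I(X)$.

\textbf{Step 3: Reduction to real outcomes.}
For a simple real-valued act $X$, let $U(X)=I(\lambda X)/\lambda$ with $\lambda>0$
small. By Step 2, $U$ is well defined, is positively homogeneous and extends $I$.
It is also strictly monotone and continuous, and it fixes constants. Consider the
preference that $U$ represents. Positive scaling preserves its rankings and
disappointment events, so AA-DA with weight $1/2$ gives Axiom \ref{ax:DA}. Axiom
AA-MC with $u(x)=\lambda$, $u(y)=0$ and $u(z)=\lambda m$, for small $\lambda>0$,
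gives Axiom \ref{ax:WMC}. Theorem \ref{th:general} for simple acts now yields
$U=\ex_\alpha^{P,Q}$ with $(\alpha,P,Q)$ admissible.

\textbf{Uniqueness.}
Suppose that $f\mapsto\ex'(u'(f))$ is another representation of the stated form.
Then $u'$ represents $\succsim$ on $\C$, so it is a positive affine transformation
of $u$. Since $\ex'$ commutes with such transformations, we may take $u'=u$. Then
$\ex'=I$ on $B_0(J)$, and by homogeneity $\ex'=U$ on all simple acts. The triples
coincide by Theorem \ref{th:general}. \qed

\begin{thebibliography}{99}

\bibitem[Anscombe and Aumann(1963)]{AA63}
Anscombe, F.~J. and Aumann, R.~J. (1963). A definition of subjective probability.
\emph{Annals of Mathematical Statistics}, \textbf{34}(1), 199--205.

\bibitem[Bellini et al.(2024)]{BMWW24}
Bellini, F., Mao, T., Wang, R. and Wu, Q. (2024). Disappointment concordance and
duet expectiles. \emph{arXiv}:2404.17751.

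\bibitem[Bellini et al.(2025)]{BMMWW25}
Bellini, F., Maccheroni, F., Mao, T., Wang, R. and Wu, Q. (2025). Disappointment
aversion and expectiles. \emph{arXiv}:2508.05541.

\bibitem[Cerreia-Vioglio et al.(2011)]{CGMMS11}
Cerreia-Vioglio, S., Ghirardato, P., Maccheroni, F., Marinacci, M. and
Siniscalchi, M. (2011). Rational preferences under ambiguity. \emph{Economic
Theory}, \textbf{48}, 341--375.

\bibitem[Fishburn(1970)]{F70}
Fishburn, P.~C. (1970). \emph{Utility Theory for Decision Making}. Wiley, New York.

\bibitem[Goodman(1968)]{G68}
Goodman, L.~A. (1968). The analysis of cross-classified data: Independence,
quasi-independence, and interactions in contingency tables with or without
missing entries. \emph{Journal of the American Statistical Association},
\textbf{63}, 1091--1131.

\bibitem[Gul(1991)]{G91}
Gul, F. (1991). A theory of disappointment aversion. \emph{Econometrica},
\textbf{59}(3), 667--686.

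\bibitem[Newey and Powell(1987)]{NP87}
Newey, W.~K. and Powell, J.~L. (1987). Asymmetric least squares estimation and
testing. \emph{Econometrica}, \textbf{55}(4), 819--847.

\bibitem[Pinelis(2009)]{P09}
Pinelis, I. (2009). Optimal two-value zero-mean disintegration of zero-mean random
variables. \emph{Electronic Journal of Probability}, \textbf{14}, 663--727.

\bibitem[Wermuth and Marchetti(2014)]{WM14}
Wermuth, N. and Marchetti, G.~M. (2014). Star graphs induce tetrad correlations:
For Gaussian as well as for binary variables. \emph{Electronic Journal of
Statistics}, \textbf{8}, 253--273.

\end{thebibliography}

\end{document}
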